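\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}{\sc Remark}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\su}{\mathsf u}
\newcommand{\sr}{\mathsf r}
\newcommand{\sg}{\mathsf g}
\newcommand{\se}{\mathsf e}
\newcommand{\oc}{\mathring c}

\begin{document}
\title[Relativistic Euler with a variable vacuum rate]{Solutions to the relativistic Euler equations with a moving vacuum boundary and a variable rate of vanishing}
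\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a relativistic gas surrounded by vacuum, without symmetry. We prove local existence, high-order estimates, and uniqueness near the initial boundary without assuming the physical vacuum condition or any other fixed rate of vanishing. For adiabatic indices $1<\gamma\le3$, the local exponent of the squared sound speed may lie anywhere in $(0,2)$. It may vary along the boundary, and it may drift slowly, with no limit, as the boundary is approached. The velocity may be as singular as the sound speed, and the equation of state need not be a power law. The solution satisfies the physical vacuum condition at every positive time. Examples show that our conditions on the drift and on the vorticity cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The equations of a relativistic gas degenerate at a vacuum boundary, and their theory depends on how the sound speed $c_s$ vanishes there. Had\v zi\'c, Shkoller and Speck \cite{HSS} proved a priori estimates for $p=\rho^\gamma$ under the \emph{physical vacuum condition}, which says that $c_s^2$ vanishes exactly to first order. Disconzi, Ifrim and Tataru \cite{DIT} proved well-posedness in the same setting. The rates $c_s^2\sim\mathrm{dist}^s$ with $s<1$, for which the initial acceleration is infinite, are identified in \cite{HSS} as an open case.

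We treat these rates as part of a class of data that is not tied to any power. The physical vacuum condition then becomes a conclusion. There are three new difficulties. First, the velocity gradient has size $1/t$, so the control norm of \cite{DIT} is infinite. Second, the initial boundary emits a sound front, whose position is unknown and across which the solution may be little better than $C^1$. Third, different boundary points, and different depths below one point, obey different scaling laws. The flow is therefore not a perturbation of any one self-similar solution.

\subsection{The Eulerian formulation}
Let $g$ be the Minkowski metric and $x^0$ the inertial time. A barotropic fluid has four-velocity $u$, energy density $\rho$, pressure $p(\rho)$, number density $n$, and enthalpy $h=(\rho+p)/n$, normalized by $h=1$ at $\rho=0$. As in \cite{DIT}, our main unknown is $\pi=hu^\flat$. We set
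\[
r=\tfrac12(h^2-1)=-\tfrac12\big(1+g^{-1}(\pi,\pi)\big),\qquad N(r)=\frac nh,\qquad K(r)=\frac N{N'}=\frac{h^2c_s^2}{1-c_s^2}.
\]
Then $dp=N\,dr$, the energy-momentum tensor is $\mathbf T=N\pi^\sharp\otimes\pi^\sharp+p\,g^{-1}$, and the Euler equations are
\begin{equation}\label{E:EULER}
E:=\iota_{\pi^\sharp}d\pi=\nabla_{\pi^\sharp}\pi+dr=0,\qquad
M:=N^{-1}\dv(N\pi^\sharp)=0 .
\end{equation}
On the vacuum boundary we require that $r=0$ and that $u$ be tangent.

\subsection{Initial data, the rate of vanishing, and the equation of state}\hfill

\smallskip\noindent{\bf Assumption 1. Equation of state.}
For $\rho>0$, $p$ is smooth and positive, and $0<c_s^2=p'<1$. As $\rho\to0$, $\rho p'/p$ tends to some $\gamma>1$, and each of its $\rho\p_\rho$-derivatives stays bounded.

\smallskip
We put $\alpha=1/(\gamma-1)$. We shall often use that, by interpolation, a function that has a limit and bounded derivatives of all orders has derivatives tending to zero. Here this gives $K'\to1/\alpha$, and
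\begin{equation}\label{E:KAPPA}
K=r\kappa(r),\qquad \kappa\to1/\alpha,\qquad (r\p_r)^j\kappa\to0\quad(j\ge1)\qquad\text{as }r\to0 .
\end{equation}
Let $s_\gamma=2$ if $\gamma\le3$, and $s_\gamma=4(\gamma-1)/(3\gamma-5)>4/3$ if $\gamma>3$.

\smallskip\noindent{\bf Assumption 2. Data.}
The gas initially fills a bounded open set $\Omega$ in $\mathbb R^3$ or $\mathbb T^2\times\mathbb R$, with smooth boundary $\Gamma$. Its density is smooth and positive in $\Omega$ and tends to zero at $\Gamma$. The spatial part of $\pi$ is $\mathring v+d\mathring\phi$. Here $\mathring v$ is a smooth one-form on $\overline\Omega$, and $\mathring\phi\in C^\infty(\Omega)$ tends to zero at $\Gamma$.

\smallskip
Let $\oc$ be the initial sound speed. Let $x$ be the inward distance to $\Gamma$ in the metric $\delta_{ij}+\mathring v_i\mathring v_j$, and let $(x,y)$, $y\in\Gamma$, be the associated normal coordinates. The \emph{local rate} and the \emph{normalized Mach number} are
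\[
s(x,y)=x\p_x\log\oc^{\,2},\qquad \mu(x,y)=\frac{\p_x\mathring\phi}{2\alpha\oc}.
\]

\noindent{\bf Assumption 3. Slowly varying rate.}
For small $x$, $(s,\mu)$ stays in a compact subset of $(0,s_\gamma)\times(-1,1)$, and each derivative $(x\p_x)^i\p_y^j(s,\mu)$ is bounded. Moreover,
\begin{equation}\label{E:SLOW}
x\p_x(s,\mu)\to0\quad\text{uniformly as }x\to0 .
\end{equation}

\noindent{\bf Assumption 4. Vorticity.}
Let $\omega_\Gamma(y)$ be the value of the two-form $d\mathring v$ at $y\in\Gamma$, with all of its components. For some $\epsilon_0\in(0,1)$, we have $\oc^{\,2}(x,y)\ge x^{1-\epsilon_0}$ for small $x$ and all $y\in\operatorname{supp}\omega_\Gamma$.

\smallskip
Assumption 4 is automatic if $\sup s<1$, and also if $\omega_\Gamma=0$.

\subsection{Co-moving coordinates}
Extend $\mathring v$ smoothly across $\Gamma$. Let $\bar\pi^\sharp$ be the future unit geodesic field such that $\bar\pi$ has initial spatial part $\mathring v$. Let $t$ be proper time along this field, and extend $(x,y)$ to be constant along it. Near $\Gamma$ we then have
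\begin{equation}\label{E:METRIC}
\bar\pi=-dt+\mathring v,\qquad
g^{-1}=-\p_t\otimes\p_t+\underline g^{ij}(\p_i+\mathring v_i\p_t)\otimes(\p_j+\mathring v_j\p_t),
\end{equation}
where $\underline g$ is smooth and positive, and $\underline g^{xx}=1$, $\underline g^{xA}=0$ on $\Gamma$. Indices $A,B$ refer to coordinates on $\Gamma$. We define the depth $\ell(t,y)$ of the boundary layer by
\[
\ell=t\,\oc(\ell,y).
\]
This is possible because $x\p_x\log(x/\oc)=1-s/2$ has a positive lower bound.

\subsection{Main result}
We write $a\approx b$ if $a\lesssim b\lesssim a$. An \emph{entropy solution} is a bounded state $\tilde\pi$, with $\tilde r\geq 0$, such that $\dv\tilde{\mathbf T}=0$ and $\dv(\tilde N\tilde\pi^\sharp)\ge0$ in the weak sense that includes the initial data.

\begin{theorem}\label{T:MAIN}
Let Assumptions 1--4 hold and let $j_0\ge2$. There is a solution of \eqref{E:EULER} and the vacuum boundary conditions on some interval $0\le x^0\le T$, $T>0$, with the given data and the following properties.
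\begin{enumerate}
\item Near $\Gamma$ the gas occupies $\{x\ge x_{\rm v}(t,y)\}$. The form $\pi$ is continuous on the closed fluid region and is $C^1$ there except at $\Gamma$. It is $C^{j_0}$ away from the vacuum boundary and from one sonic hypersurface. Both hypersurfaces are $C^{j_0}$ for $t>0$.
\item Let $\xi_0(s,\mu)<0$ be the number in Lemma~\ref{L:PROFILE}, evaluated at $(\ell(t,y),y)$. Then $x_{\rm v}=(\xi_0+o(1))\ell$ as $t\to0$. With $D=x-x_{\rm v}$, we have near $\Gamma$
\begin{equation}\label{E:MAINEST}
c_s^2\approx\frac{\oc^{\,2}(\ell+D,y)}{\ell+D}\,D,\qquad
|\nabla\pi|\lesssim\frac{\oc(\ell+D,y)}{\ell+D}.
\end{equation}
In particular $\p_xc_s^2\approx\ell/t^2>0$ on the vacuum boundary for $t>0$.
\item The rescaled deviation $U$ from the local profile, defined in Sect.~\ref{S:RESCALED}, has $\|U\|_{j_0}<\infty$. Its norm over $\{\tau\le\tau_1\}$ tends to zero as $\tau_1\to-\infty$.
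\item Let $\tilde\pi$ be an entropy solution with the same data. Suppose that, for some $C$, its density tends to zero at $\Gamma$ and
\begin{equation}\label{E:CLASS}
x\ge-C\ell,\qquad |\tilde\pi-\bar\pi|+\tilde c_s\le C\,\oc(\ell+|x|,y)
\end{equation}
near $\Gamma$ wherever $\tilde\rho>0$. Then it coincides with our solution in a neighborhood of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers $\oc^{\,2}=b\,x^{s_0(y)}|\log x|^{s_1(y)}$, where $b>0$, $s_0$ and $s_1$ are smooth and $0<s_0<s_\gamma$. Thus the whole range $0<s<1$ left open in \cite{HSS} is covered, for every $\gamma>1$ and every smooth $\mathring v$. For $\gamma\le3$ the theorem also covers $\oc^{\,2}=x^{1+\frac12\sin\log|\log x|}$, which oscillates between $x^{1/2}$ and $x^{3/2}$. No smallness is assumed, and the flatness of $g$ is not used.
\end{remark}

\begin{remark}
Our solution satisfies \eqref{E:CLASS}, which restricts amplitudes but no derivatives. We do not treat $s=0$, $s\ge s_\gamma$ or $|\mu|\ge1$, and we do not optimize the number of derivatives of the data. Smooth physical vacuum data with $\omega_\Gamma\ne0$ lie on the border of Assumption 4. For $p=\rho^\gamma$ they are covered by \cite{DIT}.
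\end{remark}

\subsection{Methodology and outline of the paper}
At each boundary point and each scale we compare the flow with a planar Newtonian self-similar solution whose parameters are the local values of $(s,\mu)$. Sect.~\ref{S:LEMMAS} proves that these solutions compress the gas at a rate of at most $\alpha(\beta-1)/t$, where $\beta=2/(2-s)$. This makes the rescaled linearized energy decay uniformly in the parameters. For this reason the parameters can drift and the errors need no rate of decay.

Sect.~\ref{S:RESCALED} introduces coordinates that fix both the vacuum boundary and the sound front. Sects.~\ref{S:TRANSPORT}--\ref{S:NORMAL} estimate, in the order used in \cite{CS,HSS}, transported quantities, tangential derivatives, and transversal derivatives. Only one unweighted transversal derivative is ever controlled. Sect.~\ref{S:PROOF} concludes by a Nash--Moser iteration, and Sect.~\ref{S:SHARP} contains the counterexamples.

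We use Alinhac's good unknown \cite{Al} and an inverse with quadratic error, as in Hamilton \cite{Ha}. The usual quadratic error loses a transversal derivative, which we cannot afford. We remove its singular part in Prop.~\ref{P:INVERSE}. Uniqueness follows from the relative entropy method \cite{Da}, with the strong solution extended into the vacuum; compare \cite{LXZ}.

\subsection{History of prior results}
Rendall \cite{Re} constructed relativistic fluid bodies with smooth sound speed. Newtonian physical vacuum is well-posed by work of Coutand--Shkoller \cite{CS}, Jang--Masmoudi \cite{JM15} and Ifrim--Tataru \cite{IT}. In the relativistic case, estimates are due to \cite{HSS,JLM}, well-posedness to \cite{DIT}, and global spherically symmetric solutions to \cite{DHL}.

For the Newtonian equations it was conjectured in \cite{LY,JM12} that the other H\"older rates turn into physical vacuum at once. The closest work to ours is that of Jenssen \cite{Je}, who classified the one-dimensional self-similar flows with power-law data and found this behavior for moderate Mach numbers. Self-similar waiting-time solutions, which also carry a singular sonic curve, are constructed in \cite{JLiM}. Multi-dimensional sonic fronts away from vacuum were studied by M\'etivier \cite{Me}, and centered rarefaction waves with vacuum by Jia and Luo \cite{JiL}.

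\section{Technical Lemmas}\label{S:LEMMAS}

\subsection{The planar profiles}
In this subsection $u$ is a scalar velocity and $r=\alpha c^2$. Consider
\begin{equation}\label{E:PLANAR}
u_t+uu_x+r_x=0,\quad r_t+ur_x+\frac r\alpha u_x=0,\qquad (c,u)|_{t=0}=(1,2\alpha\mu)\,x^{s/2}\quad(x>0),
\end{equation}
with constants $(s,\mu)\in(0,s_\gamma)\times(-1,1)$. Put
\[
m=\frac2s-1,\qquad \beta=\frac2{2-s}=1+\frac1m,\qquad k=\alpha+\frac12,\qquad\xi=\frac x{t^\beta}.
\]
The condition $s<s_\gamma$ says that $m>0$ and $m+k>1$. The solutions below are due to \cite{Je}. To obtain the quantitative information that we need, we derive them from the classical Euler--Poisson--Darboux formula, whose kernel is also that of \cite{LPT}.

\begin{lemma}\label{L:PROFILE}
There are $\xi_0<0$, $\xi_1>\xi_0$, and a self-similar solution of \eqref{E:PLANAR} on $\{x\ge\xi_0t^\beta\}$ with the following properties. In {\rm(a)--(c)} we set $t=1$ and $v=u-\beta\xi$.
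\begin{enumerate}
\item[(a)] Away from the origin and from $\xi=\xi_1$, $(u,r)$ is smooth up to the boundary and smooth in $(s,\mu)$. Near $z=\xi-\xi_1=0$ it is $C^1$, and its first derivative remains continuous under repeated application of $z\p_z,\p_s,\p_\mu$.
\item[(b)] $v<0$ for $\xi>\xi_0$. At $\xi_0$ we have $r=v=0$, $r'>0$, and $-v'=\beta+(\beta-2)/\gamma>0$.
\item[(c)] $v+c$ is positive on $(\xi_0,\xi_1)$ and negative beyond. At $\xi_1$ we have $u=-2\alpha c$, $(v+c)'=-1/m$, and $u'=\alpha(m-1)/(mk)$.
\item[(d)] $-tu_x\le\alpha(\beta-1)$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=-u+2\alpha c$ and $b=-u-2\alpha c$. The hodograph form of \eqref{E:PLANAR} is $x_a=(u+c)t_a$, $x_b=(u-c)t_b$. Its compatibility condition is $(a-b)t_{ab}=k(t_a-t_b)$. The data lie on the ray $b=b_0a$, where $b_0=-(1+\mu)/(1-\mu)$. On $a>0$, $b_0a\le b\le a$, define
\begin{gather*}
t=\int_0^1f\big(\sigma a+(1-\sigma)b\big)\,[\sigma(1-\sigma)]^{k-1}d\sigma,\qquad f(\zeta)=f_+\zeta_+^m-f_-\zeta_-^m,\\
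(m+1)x=(u+c)at_a+(u-c)bt_b .
\end{gather*}
Integration by parts gives the compatibility condition for smooth $f$, and approximation gives it for our $f$ when $b\ne0$. The hodograph equations then follow from homogeneity. Choose $f_-/f_+>0$ so that $t=0$ on the initial ray, and then $f_+>0$ so that $x=c^{m+1}$ there.

Since $f$ increases, $t_a,t_b>0$. Using $mt=at_a+bt_b$, we find
\begin{equation}\label{E:IDS}
\begin{gathered}
m(\beta x-ut)=c(at_a-bt_b),\qquad m\big(\beta x-(u+c)t\big)=-2cbt_b,\\
mt^{\beta+1}\xi_b=-2ca\,t_at_b .
\end{gathered}
\end{equation}
So $\xi$ decreases strictly in $b/a$, from $+\infty$ to a value $\xi_0$. This value is negative because $\beta x=ut<0$ at $b=a$. Hence the hodograph map is invertible, with $a_x=1/(2ct_a)$ and $b_x=-1/(2ct_b)$. Let $\xi_1$ correspond to $b=0$.

The function $t$ is smooth for $b\neq0$, since the singularity of $f$ is then separated from the endpoints of the integral. Near $b=a$, $t$ and $x$ are even in $c$. They are therefore smooth functions of $(u,r)$, and their Jacobian is a nonzero constant multiple of $t_at_b$.

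Now set $a=1$. For $b$ near $0$, the integrands of $t_a,t_b$ and of their $(s,\mu)$-derivatives are bounded by $|\sigma+b/(1-b)|^{m-1}[\sigma(1-\sigma)]^{k-1}$ times powers of a logarithm. They are uniformly integrable because $m,k>0$ and $m+k>1$. Thus these functions are continuous at $b=0$. The same holds for their $b\p_b$-derivatives, because
\begin{equation}\label{E:HYPER}
\p_bt_a=\frac{k(t_a-t_b)}{1-b},\qquad b\p_bt_b=(m-1)t_b-\p_bt_a .
\end{equation}
As $\xi_b\ne0$, this proves (a). At $b=0$ the Beta integral gives $t_a/t_b=(m+k-1)/k$. Together with \eqref{E:IDS} and $4cu_x=1/t_b-1/t_a$, this proves (c).

With $w=t_b/t_a$, the last formula and \eqref{E:HYPER} give
\[
-tu_x=\frac\alpha mQ,\qquad Q:=1-\frac{1-bw^2}{(1-b)w},\qquad b\p_b\log|bw^2|=2m-1+2kQ .
\]
Suppose that $bw^2\ge1$ at some $b\in(0,1)$. Then $Q\ge1$, and since $2k>1$, $bw^2$ increases strictly from that point on. This contradicts $bw^2=1$ at $b=1$. Hence $bw^2<1$ for all $b<1$, which proves (d). It also gives $bw<1$, so $v<0$ by \eqref{E:IDS}.

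Along the vacuum boundary, the first equation of \eqref{E:PLANAR} gives $r_x=-\beta(\beta-1)\xi_0t^{\beta-2}$. The second gives $\frac d{dt}r_x=-\gamma u_xr_x$. These complete the proof of (b).
\end{proof}

We need a time function that is positive on the initial half-line. Let $\chi$ be a cutoff that equals $1$ near $0$ and has small support. For small $\delta>0$ put
\[
\lambda_*=t+\delta x^{1/\beta}\chi(tx^{-1/\beta}),
\]
with $\lambda_*=t$ for $x\le0$. Then $\lambda_*=t$ for $\xi\le\xi_1+1$. By homogeneity, and uniformly on compact sets of parameters,
\begin{equation}\label{E:TIMEFN}
|\p_t\lambda_*-1|+(t+|x|^{1/\beta})^{\beta-1}|\p_x\lambda_*|+|(\lambda_*-t)u_x|\lesssim\delta,
\end{equation}
while $|u|+c\lesssim(t+|x|^{1/\beta})^{\beta-1}$. We parametrize the curve $\{\lambda_*=1\}$ regularly as $(\mathsf T(\theta),\mathsf X(\theta))$, $0\le\theta\le2$, smoothly in $(s,\mu)$. We arrange that $\mathsf T(2)=0$, and that $\mathsf X=\xi_i+\theta-i$ near $\theta=i$ for $i=0,1$. The same formula defines $(\mathsf T,\mathsf X)$ for $\theta<0$.

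\subsection{An iteration lemma}
Let $X,Y$ carry increasing norms $\|\cdot\|_j$ that obey the usual interpolation inequalities. Suppose that $X$ has smoothing operators $S_\vartheta$, $\vartheta\ge1$, with $\|S_\vartheta V\|_j\lesssim\vartheta^{j-i}\|V\|_i$ and $\|V-S_\vartheta V\|_i\lesssim\vartheta^{i-j}\|V\|_j$ for $i\le j\le j_*$.

\begin{lemma}\label{L:NM}
Let $j_0\ge j_1\ge1$, and let $j_*$ be large in terms of $j_0,j_1$. Let $\bE$ map $\{\|U\|_{j_1}\le\eta\}\subset X$ to $Y$, with
\begin{equation}\label{E:NM1}
\begin{gathered}
\|\bE(U)\|_j\lesssim1+\|U\|_{j+j_1},\qquad\|D\bE(U)V\|_0\lesssim\|V\|_{j_1},\\
\|\bE(U+V)-\bE(U)-D\bE(U)V\|_0\lesssim\|V\|_{j_1}^2
\end{gathered}
\end{equation}
for $j\le j_*$. Suppose that for each $U$ there is $V$ with
\begin{equation}\label{E:NM2}
\begin{gathered}
\|V\|_j\lesssim\|\bE(U)\|_{j+j_1}+\|U\|_{j+j_1}\|\bE(U)\|_{j_1},\\
\|D\bE(U)V+\bE(U)\|_0\lesssim\|\bE(U)\|_{j_1}^2 .
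\end{gathered}
\end{equation}
If $\|\bE(0)\|_0$ is small in terms of $\eta$ and the constants, then there is a sequence $U_n$, Cauchy in $\|\cdot\|_{j_0}$, with $\|\bE(U_n)\|_0\to0$.
\end{lemma}

\begin{proof}
Let $\vartheta_0$ be large, $\vartheta_{n+1}=\vartheta_n^{3/2}$, $U_0=0$, and $U_{n+1}=U_n+S_{\vartheta_n}V_n$, with $V_n$ given by \eqref{E:NM2}. We prove by induction that $\|\bE(U_n)\|_0\le\vartheta_n^{-1}$ and $\|U_n\|_{j_*}\le\vartheta_n^{5j_1}$.

By \eqref{E:NM1} and interpolation, these bounds give $\|\bE(U_n)\|_{j_1}\lesssim\vartheta_n^{-0.95}$. Hence $\|V_n\|_0\lesssim\vartheta_n^{-0.95}$ and $\|V_n\|_{j_*-2j_1}\lesssim\vartheta_n^{5j_1}$, so $\|V_n\|_{j_0}\lesssim\vartheta_n^{-0.9}$. These increments have a small sum, so the iterates stay in the ball. Finally,
\[
\|U_{n+1}\|_{j_*}\lesssim\vartheta_n^{7j_1},\qquad\|\bE(U_{n+1})\|_0\lesssim\vartheta_n^{-1.8}+\vartheta_n^{8j_1-j_*},
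\]
which closes the induction for large $\vartheta_0$.
\end{proof}

\section{The Rescaled Formulation and Basic Estimates}\label{S:RESCALED}

\subsection{Scales and function spaces}
We work on $\mathcal D=(-\infty,\tau_0]\times[0,2]\times\Gamma$, with variables $(\tau,\theta,y)$. Put $\lambda=e^\tau$. Until Sect.~\ref{S:PROOF}, $\ell$ means $\ell(\lambda,y)$, and $s,\mu,\beta$ are evaluated at $(\ell,y)$. Thus $\p_\tau\log\ell=\beta$ and $\ell/\lambda\to0$. Fix $\epsilon=\epsilon_0/(10\gamma)$.

The letter $Z$ denotes $\p_\tau$, or $\lambda^\epsilon$ times the Lie derivative along a member of a fixed finite spanning family of vectorfields on $\Gamma$. The letter $\cZ$ denotes $Z$ or $\theta(\theta-1)\p_\theta$.

Let $\cC^0$ be the algebra of functions $f$ such that every $\cZ^jf$ is bounded and continuous on $\mathcal D$. Its norms are $\|f\|_j=\sum_{i\le j}\sup|\cZ^if|$. Let $\cC^1=\{f:f,\p_\theta f\in\cC^0\}$, with the evident norms. Near $\theta=i$, $i=0,1$, we write $z=\theta-i$, and $\cC^0_\circ$ denotes the elements of $\cC^0$ that vanish at $z=0$. The formula $f=z\int_0^1(\p_\theta f)(\sigma z)\,d\sigma$ shows that, locally,
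\begin{equation}\label{E:HARDY}
\{f\in\cC^1:f|_{z=0}=0\}=z\,\cC^0 .
\end{equation}

We write $o(1)$ for a quantity that tends to zero as $\tau\to-\infty$, uniformly and with all the derivatives under consideration. Each $y$-derivative of $\log\ell$ grows at most like a power of $|\tau|$. So Assumption 3 gives $Z(s,\mu)=o(1)$ and $\lambda^\epsilon\p_A\log\ell=o(1)$.

Tangential velocities will carry the weight $\varsigma=\lambda^{1+\epsilon}(\ell/\lambda^2)^{1/\gamma}=o(1)$. We have $\ell/\varsigma\le\lambda^{1/\gamma-\epsilon}$. On $\operatorname{supp}\omega_\Gamma$, Assumption 4 gives $\ell/\lambda^2\ge\lambda^{-\epsilon_0}$. Therefore
\begin{equation}\label{E:WEIGHT}
\frac{\ell\lambda^{-\epsilon}}\varsigma=o(1),\qquad\frac{\lambda\,\omega_\Gamma}\varsigma=o(1),\qquad
\p_\tau\log\frac{\varsigma\ell}\lambda=\beta+\frac{\beta-2}\gamma+\epsilon .
\end{equation}

\subsection{The rescaled equations}
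For $i=0,1,2$, let $\chi_i(\theta)$ be a cutoff with small support that equals $1$ near $\theta=i$. Given small functions $\varphi=(\varphi_0,\varphi_1)$ of $(\tau,y)$, set
\[
t=\lambda\,\mathsf T(\Theta),\qquad x=\ell\,\mathsf X(\Theta),\qquad\Theta=\theta+\chi_0\varphi_0+\chi_1\varphi_1 .
\]
For very negative $\tau_0$ these are coordinates. Indeed, on $\tau$-intervals of bounded length the rescaled map is $C^1$-close to the one with constant parameters, and points with the same image have comparable $\lambda$.

We use the frame $\se_\tau=\p_\tau$, $\se_\theta=\p_\theta$, $\se_A=\ell\p_A$, with generic index $I$. It differs from the co-moving frame $(\lambda\p_t,\ell\p_x,\ell\p_A)$ by a bounded matrix with bounded inverse. With $\Lambda=\ell^2/\lambda$, define
\begin{gather*}
P_I=\Lambda^{-1}(\pi-\bar\pi)(\se_I),\qquad\sg=\ell^2g^{-1},\qquad\su=\lambda\pi^\sharp=\lambda\p_t+\sg P,\\
\sr=\frac{\lambda^2r}{\ell^2}=-P(\lambda\p_t)-\tfrac12\sg(P,P),\qquad\sK=\sr\kappa(r),\qquad\sN=\frac{N(r)}{N(\ell^2/\lambda^2)},\\
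v=\su^\theta,\qquad G=\sK\sg-\su\otimes\su,\qquad q=G^{\theta\theta},\qquad w_A=\varsigma^{-1}P_A .
\end{gather*}
The rescaled equations are $\sE_I:=\lambda\Lambda^{-1}E(\se_I)=0$ and $\sM:=\lambda M=0$. Since $\su^I\sE_I=0$, we may discard $\sE_\tau$.

To \emph{freeze} an expression is to delete its $o(1)$ terms and treat $(s,\mu)$ as constants. By \eqref{E:METRIC}, $\sg=\operatorname{diag}(0,1,\underline g^{AB})+o(1)$ in the co-moving frame. Together with \eqref{E:KAPPA}, this shows that the frozen system is \eqref{E:PLANAR} with a passively transported tangential velocity. Let $P_*(\theta;s,\mu)$ denote the components, for $\varphi=0$ and constant parameters, of the closed form $u\,dx-(r+u^2/2)\,dt$ given by Lemma~\ref{L:PROFILE}. Then $P_*\in\cC^1$, $ZP_*=o(1)$, and $P_*$ solves the frozen system.

Let $\cF$ denote any smooth function of $(\theta,P,\varphi,Z\varphi,Z^2\varphi)$ whose explicit $Z$-derivatives are $o(1)$. We insert $d\pi=d(\Lambda P)+d\mathring v$ in \eqref{E:EULER}, and use $\su^I\p_\theta P_I=-\p_\theta\sr+\cF$. This gives
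\begin{align}
\sE_\theta&=\su(P_\theta)+\p_\theta\sr+\cF=-\su^\tau\p_\theta P_\tau-\su^A\p_\theta P_A+\cF ZP+\cF,\label{E:ETH}\\
\varsigma^{-1}\sE_A&=\su(w_A)+\su\big(\log(\varsigma\ell/\lambda)\big)w_A+o(1)Z\sr+o(1),\label{E:EA}\\
\sM&=\kappa(r)^{-1}\su(\log r)+\p_\theta v+\cF ZP+\cF .\label{E:M}
\end{align}
The $o(1)$ terms in \eqref{E:EA} are of type $\cF$. Each comes either from a derivative $\se_A=O(\ell\lambda^{-\epsilon})Z$ or from $\Lambda^{-1}d\mathring v(\su,\se_A)=\lambda(\omega_\Gamma+O(\ell))\cF$, so \eqref{E:WEIGHT} applies.

Near $\theta=1$ we have $\sK\sM=G^{\theta I}\p_\theta P_I+\cF ZP+\cF$. Set
\[
\sE_0=\sM+\chi_1\sK^{-1}(c^\theta\sE_\theta+c^A\sE_A),\qquad c^\theta=\frac{G^{\theta\tau}}{\su^\tau},\qquad c^A=\frac{c^\theta\su^A-G^{\theta A}}v .
\]
This eliminates $\p_\theta P_\tau$ and $\p_\theta P_A$, so that near $\theta=1$
\begin{equation}\label{E:E0}
\sK\sE_0=q\,\p_\theta P_\theta+\cF ZP+\cF .
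\end{equation}
We shall solve $\bE:=(\sE_0,\sE_\theta,\sE_A)=0$ subject to
\begin{equation}\label{E:CONSTRAINTS}
\sr=v=0\ \text{ at }\theta=0,\qquad q=0\ \text{ at }\theta=1,\qquad P=\mathring P\ \text{ at }\theta=2 ,
\end{equation}
where $\mathring P$ is given by the data. By Assumption 3, $\mathring P=P_*+o(1)$. Also $\mathring P_A=O(\ell|\tau|)$, and its derivatives obey similar bounds, so $\varsigma^{-1}\mathring P_A=o(1)$.

\subsection{The nonlinear map}
A subscript $\varsigma$ on a space means that the $A$-components are first divided by $\varsigma$. Let $X$ consist of the pairs $U=(P',\varphi)$, with $P'\in\cC^1_\varsigma$ and $\varphi=\varphi(\tau,y)\in\cC^0$, that are $o(1)$ in these spaces and satisfy
\[
P'_\tau=P'_\theta=0\ \text{ at }\theta=0,\qquad P'_\tau=0\ \text{ at }\theta=1,\qquad P'=0\ \text{ at }\theta=2 .
\]
Let $\Pi$ be the projection that removes these traces by subtracting multiples of the $\chi_i$.

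To a small $U$ we associate $P=P_*+P'+\sum_i\chi_ik_i(\tau,y)$. Here $k_i$ has only the components just listed at $\theta=i$, and is determined by \eqref{E:CONSTRAINTS}. The implicit function theorem applies because of the frozen values $\p(\sr,v)/\p(P_\tau,P_\theta)=\operatorname{diag}(-1,1)$ at $\theta=0$ and $\p q/\p P_\tau=-1/\alpha$ at $\theta=1$. A variation $(\delta P,\delta\varphi)$ that satisfies the linearization of \eqref{E:CONSTRAINTS} corresponds to the variation $\Pi(\delta P,\delta\varphi)$ of $U$.

Let $Y$ consist of the $F=(F_0,F_\theta,F_A)$ that are $o(1)$ in the norms of
\[
F\in\cC^0_\varsigma,\qquad\chi_1F_0\in\cC^1,\qquad\chi_0\varsigma^{-1}F_A\in\cC^1 .
\]

\begin{lemma}\label{L:MAP}
The map $U\mapsto\bE(U)$ sends a ball of $X$ into $Y$ and satisfies \eqref{E:NM1}. The spaces $X,Y$ satisfy the hypotheses of Lemma~\ref{L:NM}. All constants are uniform as $\tau_0\to-\infty$, and $\|\bE(0)\|_0\to0$ in this limit.
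\end{lemma}

\begin{proof}
By \eqref{E:HARDY} and \eqref{E:CONSTRAINTS}, the functions $\sr/\theta$, $v/\theta$ and $q/(\theta-1)$ belong to $\cC^0$. The first is bounded below by Lemma~\ref{L:PROFILE}(b). So $\su(\log r)$ and $\kappa(r)$ belong to $\cC^0$. Also $v\p_\theta w_A\in\cC^1$ near $\theta=0$, and $q\p_\theta P_\theta\in\cC^1$ near $\theta=1$.

Thus \eqref{E:ETH}--\eqref{E:E0} express $\bE$ through derivatives, products and smooth compositions in the algebras $\cC^0$ and $\cC^1$. This gives \eqref{E:NM1}. We have $\bE(U)=o(1)$ because $P_*$ solves the frozen system.

The fields $Z$ are those of the metric $d\tau^2+\lambda^{-2\epsilon}dy^2$, which has bounded geometry. To smooth in $\cC^0$, we convolve in uniform charts for this metric and along the backward flow of $\theta(\theta-1)\p_\theta$. We use compactly supported one-sided kernels with $j_*$ vanishing moments. To smooth in $X$, we smooth $\varphi$ and the $\theta$-derivatives of $(P'_\tau,P'_\theta,\varsigma^{-1}P'_A)$, integrate from $\theta=2$, and apply $\Pi$. The interpolation inequalities hold in the same charts.
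\end{proof}

\subsection{Smallness assumptions}
Throughout Sects.~\ref{S:TRANSPORT}--\ref{S:NORMAL} we fix $j_*$ and assume that $\|U\|_{j_1}\le\eta$. Here $\eta$ is small in terms of $j_*$, and $\tau_0$ is very negative in terms of $\eta$. The integer $j_1$ may increase finitely many times, but it does not depend on $j_*$. Then:
\begin{itemize}
\item[(S)] $\sE$, $\sM$, $Z\log\sN$ and the first $Z$-derivatives of the coefficients below are $O(\eta)$. The coefficients themselves are within $O(\eta)$ of their frozen values at $P_*$, which are continuous in $(\theta,s,\mu)$.
\end{itemize}
We call a linear map $F\mapsto V$ \emph{tame} if $\|V\|_j\lesssim\|F\|_{j+j_1}+\|U\|_{j+j_1}\|F\|_{j_1}$ for $j\le j_*$.

Our estimates also hold on $\{\tau\le\tau_1\}$ for each $\tau_1\le\tau_0$, so they preserve the property of being $o(1)$. They hold for $j>j_*$ as well, with constants depending on $U$. Indeed, the commutators absorbed below are $o(1)$, and on a bounded $\tau$-interval Gronwall's inequality replaces absorption.

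\subsection{The linearized equations}
Let $L$ be the derivative of $\bE$ with respect to $P$, at fixed $\varphi$ and without constraints. A dot denotes the corresponding variation. Let $\cB$ denote any operator of order at most one in $\cZ$ with $\cC^0$ coefficients. Let $S$ denote any invertible $\cC^1$ matrix.

Near $\theta=1$, put $\dot P^\parallel=(\dot P_\tau,\dot P_A)$. By \eqref{E:ETH}, \eqref{E:EA} and \eqref{E:E0}, $L\dot P=F$ is equivalent to
\begin{equation}\label{E:FRONT}
\p_\theta\dot P^\parallel=\cB\dot P+S(F_\theta,F_A),\qquad
\cT_1\dot P_\theta=\cB\dot P^\parallel+SF_0 .
\end{equation}
This form persists if $\dot P_A$ and $F_A$ are divided by $\varsigma$.

Near $\theta=0$, the unknowns $(\dot\sr,\dot v,\dot P_A)$ are related to $\dot P$ by an invertible $\cC^1$ matrix. The equations are
\begin{subequations}\label{E:VAC}
\begin{align}
\p_\theta\dot\sr&=\cB\dot P+F_\theta,\label{E:VACA}\\
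\theta\,\sN^{-1}\p_\theta(\sN\dot v)&=\cB\dot\sr+\theta\,\cB\dot P+\theta F_0,\label{E:VACB}\\
\cT_0\dot w_A&=\cB\big(\dot\sr,\dot v,(1-\chi_0)\dot P\big)+S\varsigma^{-1}F_A .\label{E:VACC}
\end{align}
\end{subequations}
Equation \eqref{E:VACB} comes from $\dot M=N^{-1}\dv(N\dot\pi^\sharp)+\pi^\sharp(\dot r/K)$. Equation \eqref{E:VACC} holds for all $\theta\in[0,2]$.

\begin{lemma}\label{L:DAMPING}
For $i=0,1$, we have $\cT_i=\p_\tau+\mathsf b Z-\mathsf Az\p_\theta+\mathsf C$ with $\cC^0$ coefficients. The frozen value of $\mathsf b$ is $0$, that of $\mathsf A$ is positive, and that of $\mathsf C$ is a scalar. At $z=0$ the frozen values satisfy $\mathsf C>\mathsf A$.
\end{lemma}

\begin{proof}
For $\cT_0$, we combine \eqref{E:EA}, \eqref{E:WEIGHT} and Lemma~\ref{L:PROFILE}(b). They give $\mathsf C=\mathsf A+\epsilon$ at $\theta=0$.

Near $\theta=1$ the frozen quantities are $v=P_\theta-\beta\xi$, $q=\sr/\alpha-v^2$, and
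\[
\sK\sE_0=q\,\p_\theta P_\theta+(\p_\tau+2\beta-2)\sr-v(\p_\tau+\beta-1)P_\theta .
\]
Vary $P_\theta$ alone, so that $\dot v=\dot P_\theta$ and $\dot\sr=-v\dot P_\theta$, and divide by $-2v$. By Lemma~\ref{L:PROFILE}(c), at $z=0$
\[
\mathsf A=\frac{\p_\theta q}{2v}=\frac1m,\qquad
\mathsf C=\frac k\alpha\,\p_\theta P_\theta+\frac1m\Big(\frac32+\frac{P_\theta}{2v}\Big)=\frac{m+k}m>\frac1m .\qedhere
\]
\end{proof}

\section{Transport estimates}\label{S:TRANSPORT}

We consider $\cT_0$ on $[0,2]$, and $\cT_1$ on a small interval around $1$.

\begin{lemma}\label{L:TRANSPORT}
Let $f$ belong to $\cC^0_\circ$, to $z\cC^0$, or to $|z|^{-\sigma}\cC^0$ for a fixed $\sigma\ge0$. Let $w$ solve $\cT_iw=f$ on $\{z\ne0\}$ and vanish at the endpoints at which $z\neq0$. Then $w$ belongs to the same space as $f$, and $f\mapsto w$ is tame.

The same holds for functions of $(\tau,y)$ alone, for the bounded solution of $(\p_\tau+\mathsf bZ+\mathsf C)w=f$, provided that {\rm(S)} holds and the frozen values satisfy $\mathsf b=0$, $\mathsf C>0$.
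\end{lemma}

\begin{proof}
Backward characteristics in $\{z\neq0\}$ reach an endpoint in finite time. So $w$ is uniquely determined there and is smooth in $(\tau,y)$.

Divide $w$ and $f$ by $|z|^{-\sigma}e^{-Rz^2}$, or by $ze^{-Rz^2}$, which we count as $\sigma=-1$. This replaces $\mathsf C$ by $\mathsf C+\sigma\mathsf A+2R\mathsf Az^2$. By Lemma~\ref{L:DAMPING} and (S), the new coefficient is uniformly positive for a large fixed $R$. Duhamel's formula then gives $\sup|w|\lesssim\sup|f|$.

As $z\to0$, the backward characteristics converge on bounded time intervals to those in $\{z=0\}$. By the exponential damping, $w$ is continuous up to and across $z=0$. Its trace vanishes if that of $f$ does.

Now apply $Z^j$, and use the equation to replace $z\p_\theta w$ by $Zw$, $w$ and $f$ in the commutators. The commutator terms of order $j$ have coefficients that are $O(j\eta)$ by (S), so the damping absorbs them. The remaining terms are bounded by $f$-terms and by
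\[
\sum_{i<j}(1+\|U\|_{j-i+j_1})\sup|Z^iw| .
\]
Induction on $j$, with interpolation for $U$ and $f$, gives the tame bound. Continuity follows as before. The other $\cZ$-derivatives are read from the equation. The last assertion is the special case without the variable $z$.
\end{proof}

\section{Energy estimates for horizontal derivatives and time derivatives}\label{S:ENERGY}

\begin{proposition}\label{P:ENERGY}
For $F\in Y$ there is a solution of $L\dot P=F$ such that $\dot P=0$ at $\theta=2$, $\dot P^\parallel$ is continuous across $\theta=1$, and $\sN\dot v\to0$ as $\theta\to0$. It satisfies
\[
(\sN\theta|\theta-1|)^{1/2}|\cZ^j\dot P|\lesssim\|F\|_{j+j_1}+\|U\|_{j+j_1}\|F\|_{j_1}.
\]
\end{proposition}

\begin{proof}
In Steps 1--3 we consider a smooth solution on $\{\varrho\le\theta\le2\}$ that vanishes for very negative $\tau$. We impose $\dot P=0$ at $\theta=2$ and $\dot v=0$ at $\theta=\varrho$. The bounds will be uniform in the small number $\varrho$.

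\smallskip\noindent{\bf Step 1. The energy identity.}
We use an energy current of the type found in \cite{Ch}:
\[
e=\tfrac12g^{-1}(\dot\pi,\dot\pi)+\frac{\dot r^2}{2K},\qquad J=N(e\,\pi^\sharp+\dot r\,\dot\pi^\sharp).
\]
From $\dot E=\nabla_{\pi^\sharp}\dot\pi+\nabla_{\dot\pi^\sharp}\pi+d\dot r$ and the formula for $\dot M$, we obtain
\begin{equation}\label{E:ENERGYID}
N^{-1}\dv J=\dot E(\dot\pi^\sharp)+\dot r\dot M-\nabla\pi(\dot\pi^\sharp,\dot\pi^\sharp)+K'(M-\dv\pi^\sharp)\frac{\dot r^2}{2K}+Me .
\end{equation}
The component $\dot\sE_\tau$ is eliminated by means of $\su^I\dot\sE_I=-\dot\su^I\sE_I$. Moreover $\lambda^2\ell^{-2}e\approx|\dot P|^2+\dot\sr^2/\theta$.

We have $\nabla\pi(\dot\pi^\sharp,\dot\pi^\sharp)=-\frac12(\mathcal L_{\pi^\sharp}g^{-1})(\dot\pi,\dot\pi)$. After rescaling, this involves only first frame derivatives of $\su$ and $\sg$. So, up to $O(\eta)e/\lambda$, the last three terms of \eqref{E:ENERGYID} equal their frozen value
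\[
-u_x\Big(\dot u^2+\frac1\alpha\,\frac{\dot r^2}{2K}\Big).
\]
By Lemma~\ref{L:PROFILE}(d) and \eqref{E:TIMEFN}, they are at most
\[
\big(\Gamma_1+O(\delta+\eta)\big)\frac e\lambda,\qquad\Gamma_1:=\max(2\alpha,1)(\beta-1).
\]
Since $|\dot r\dot u|\le ce$ in the frozen problem, \eqref{E:TIMEFN} also gives $J(\tau)=(1+O(\delta+\eta))Ne/\lambda$. We fix $\delta$ small before choosing $\eta$.

\smallskip\noindent{\bf Step 2. The basic estimate.}
The natural size of the energy per unit area is $\mathfrak E=N(\ell^2/\lambda^2)\,\ell^3/\lambda^2$. It grows faster than the energy of a perturbation can:
\begin{equation}\label{E:GAP}
\p_\tau\log\mathfrak E=\beta+2(\alpha+1)(\beta-1)+o(1)\ge\Gamma_1+1,\qquad\se_A\log\mathfrak E=o(1).
\end{equation}
For $y_0\in\Gamma$, let $\varpi=\lambda^{-2\epsilon}(1+\lambda^{-2\epsilon}|y-y_0|^2)^{-2}$, with distances taken in a fixed Euclidean embedding of $\Gamma$. Then $\int\varpi\,dy\approx1$, $|\p_\tau\log\varpi|\le2\epsilon$, and $\se_A\log\varpi=o(1)$.

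Let $\Phi(\tau)$ be the flux of $\varpi\mathfrak E^{-1}J$ through a $\tau$-slice. At $\theta=\varrho$, $J(\theta)$ is a positive multiple of $ve\le0$, so this boundary term has the favorable sign. Put $\hat F=\sN^{1/2}(\theta^{1/2}F_0,F_\theta,F_A)$. The divergence theorem and \eqref{E:GAP} give
\[
\Phi'\le-\tfrac12\Phi+C\int|\hat F|^2\varpi\,d\theta\,dy .
\]
With the notation $[f]^2=\sup_{\tau,y_0}\int|f|^2\varpi\,d\theta\,dy$, we conclude that
\begin{equation}\label{E:BASIC}
\big[\sN^{1/2}(\dot P,\theta^{-1/2}\dot\sr)\big]\lesssim[\hat F].
\end{equation}

\noindent{\bf Step 3. Commutation.}
Introduce the unknown and the weights
\begin{gather*}
W=\big(\chi_0\dot\sr-(1-\chi_0)\dot P_\tau,\ \ \chi_0\sN\dot v+(1-\chi_0)\dot P_\theta,\ \ \dot P_A\big),\\
\mathsf D=\operatorname{diag}\big(\sN^{1/2}\theta^{-1/2},\sN^{-1/2},\sN^{1/2}\big),\quad
\mathsf D'=\operatorname{diag}\big(\sN^{1/2},\sN^{-1/2}\theta^{1/2}(\theta-1),\sN^{1/2}\theta\big).
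\end{gather*}
The frozen change of unknown is triangular and invertible. The left side of \eqref{E:BASIC} is comparable to $[\mathsf DW]$. Linearizing \eqref{E:ETH}--\eqref{E:E0} gives
\begin{equation}\label{E:NORMALFORM}
\mathsf D'\p_\theta W=B_1\mathsf DZW+B_0\mathsf DW+B_2\hat F,
\end{equation}
where $B_0,B_1,B_2,B_2^{-1}$ are $\cC^0$ matrices.

To see this, note first that the coefficient of $\mathsf D'\p_\theta W$ in $\hat F$ belongs to $\cC^0$. At $\theta=0$ it pairs $F_\theta,F_0,F_A$ with the three components of $W$ by nonzero factors, and its other entries are $O(\theta^{1/2})$. At $\theta=1$ it is invertible by \eqref{E:FRONT}. Elsewhere $v\neq0$ and $q\ne0$, so the level sets of $\theta$ are noncharacteristic.

Solve \eqref{E:NORMALFORM} for $\p_\theta W$ and apply $Z^j$. Then $Z^jW$ satisfies the same system and boundary conditions, with a source that contains no $\theta$-derivatives. By (S), the terms of order $j$ in $W$ contribute $O(j\eta)[\mathsf DZ^jW]$, and \eqref{E:BASIC} absorbs them. The induction of Lemma~\ref{L:TRANSPORT} gives tame bounds for $[\mathsf DZ^jW]$ and $[\mathsf D'\p_\theta Z^jW]$.

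\smallskip\noindent{\bf Step 4. Existence.}
Near $\theta=1$ write $P=P|_{z=0}+zf$. Replace $f$ by $f-\chi(z/\varrho)(f-f|_{z=0})$. This makes the coefficients smooth, and it preserves \eqref{E:CONSTRAINTS}, (S) and all norm bounds, up to constants. Modify $F$ in the same way as $f$, and cut it off in the distant past.

By \eqref{E:ENERGYID}, the system is symmetric hyperbolic with respect to $\tau$. Both boundaries are noncharacteristic. All characteristics enter at $\theta=2$. At $\theta=\varrho$ the flow is subsonic, so the form $J(\theta)$ is indefinite. The hyperplane $\dot v=0$ is therefore maximal among the subspaces on which it is nonpositive. A smooth symmetric hyperbolic system with noncharacteristic, maximally dissipative boundary conditions has a smooth solution for each smooth source vanishing in the past \cite{RM}.

We pass to a weak limit as the regularizations are removed. The bound on $\mathsf D'\p_\theta Z^jW$ gives the continuity of $\dot P^\parallel$. It also gives $\sN\dot v\to0$, by the boundary condition and Cauchy--Schwarz, since $\int_0^1\sN\,d\theta/\theta<\infty$.

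Finally, \eqref{E:NORMALFORM} expresses $\theta(\theta-1)\p_\theta(\mathsf DW)$ through $Z(\mathsf DW)$, $\mathsf DW$ and $\hat F$, with $\cC^0$ coefficients. So every $[\cZ^j\mathsf DW]$ obeys a tame bound. Sobolev's inequality in $y$ and in the variable $\int d\theta/(\theta(\theta-1))$ finishes the proof.
\end{proof}

\section{Bounds for the $\p_\theta$ Derivatives}\label{S:NORMAL}

Near $\theta=0$ we invert the left side of \eqref{E:VACB} by the operator
\[
\mathcal Hf(\theta)=\int_0^1\frac{\sN(\sigma\theta)}{\sN(\theta)}f(\sigma\theta)\,\frac{d\sigma}\sigma .
\]
The function $\theta\p_\theta\log\sN$ belongs to $\cC^0$ and is close to $\alpha$ there. So the quotient in the integral, and its $\cZ$-derivatives, are $O(\sigma^{3\alpha/4})$. Hence $\mathcal H$ is tame on $\cC^0_\circ$, and on $\theta^{-a}\cC^0$ for $-1\le a\le\alpha/2$.

\begin{lemma}\label{L:CONT}
The solution in Prop.~\ref{P:ENERGY} belongs to $\cC^0_\varsigma$, with tame bounds.
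\end{lemma}

\begin{proof}
Near $\theta=1$, the first equation of \eqref{E:FRONT} gives $\p_\theta\dot P^\parallel\in|z|^{-3/4}\cC^0$. So $\dot P^\parallel\in\cC^0$. Lemma~\ref{L:TRANSPORT}, applied to the second equation after a cutoff, gives $\dot P_\theta\in\cC^0$.

We now have $\dot P\in\theta^{-a}\cC^0$ for a non-integer $a$ slightly larger than $(\alpha+1)/2$. Let $a'=\max(a-1,0)\le\alpha/2$. Equation \eqref{E:VACA} gives $\dot\sr\in\theta^{-a'}\cC^0$. Since $\sN\dot v\to0$, $\dot v$ is $\mathcal H$ applied to the right side of \eqref{E:VACB}. Hence $\dot v\in\theta^{-a'}\cC^0$. Lemma~\ref{L:TRANSPORT} and \eqref{E:VACC} then give $\dot w\in\theta^{-a'}\cC^0$. We repeat this until the exponent is $0$. The number of steps depends only on $\alpha$.
\end{proof}

In the rest of this section, all $A$-components are understood to be divided by $\varsigma$.

\begin{lemma}\label{L:C1}
If $\dot P\in\cC^0$ vanishes at $\theta=0$ and $\theta=1$, and $L\dot P\in Y$, then $\dot P\in\cC^1$. The bounds are tame in $(\dot P,L\dot P)$.
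\end{lemma}

\begin{proof}
Near $\theta=1$, the first equation of \eqref{E:FRONT} gives $\dot P^\parallel\in z\cC^0$. The right side of the second equation then belongs to $\cC^1$. It vanishes at $z=0$ because the left side does, so it belongs to $z\cC^0$. After a cutoff, Lemma~\ref{L:TRANSPORT} gives $\dot P_\theta\in z\cC^0$.

Near $\theta=0$, \eqref{E:VACA} gives $\dot\sr\in\theta\cC^0$, and then \eqref{E:VACB} gives $\dot v\in\theta\cC^0$. The preceding argument, applied to \eqref{E:VACC}, gives $\dot w\in\theta\cC^0$.
\end{proof}

\begin{proposition}\label{P:INVERSE}
For $F\in Y$ there is $V\in X$, with tame bounds, such that
\[
\|D\bE(U)V-F\|_0\lesssim\|\bE(U)\|_{j_1}\|F\|_{j_1}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The good unknown.}
A variation $\psi$ of $\varphi$ moves the coordinates along $\Psi\p_\theta$, where $\Psi=(\chi_0\psi_0+\chi_1\psi_1)/\p_\theta\Theta$. Let $\dot P$ be as in Lemma~\ref{L:CONT}. Before division by $\varsigma$, put
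\[
\delta P_I=\dot P_I+\Psi\p_\theta P_I+P_\theta\,\se_I\Psi .
\]
This belongs to $\cC^0_\varsigma$, by \eqref{E:WEIGHT}. The last two terms are a Lie derivative, and $E$ and $M$ are tensors. So for $\theta\ne0,1$ the variation of $\bE$ in the direction $(\delta P,\psi)$ is
\begin{equation}\label{E:GAUGE}
\delta\bE=F+Q,\qquad Q=\Psi\p_\theta\bE+Q'.
\end{equation}
Here $Q'\in\cC^0$ is bilinear in $\bE$ and $(\psi,Z\psi)$.

\smallskip\noindent{\bf Step 2. Motion of the two hypersurfaces.}
We choose $\psi$ so that the linearization of \eqref{E:CONSTRAINTS} holds.

At $\theta=0$ take $\psi_0=-\dot\sr/\p_\theta\sr$, so that $\delta\sr=0$ there. By \eqref{E:M}, $\theta\,\delta\sM$ then tends to $\alpha\,\delta v|_{\theta=0}$ as $\theta\to0$. By \eqref{E:GAUGE} it tends to $0$. Hence $\delta v=0$ at $\theta=0$.

At $\theta=1$ we need
\[
\delta q=\dot q+\psi_1\p_\theta q-2G^{\theta I}\se_I\psi_1=0 .
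\]
The frozen form of this equation is $(\p_\tau+1/m)\psi_1=-\dot q/(2v)$. Lemma~\ref{L:TRANSPORT} solves it with tame bounds.

Let $\delta P^1=\sum_{i=0,1}\chi_i\,\delta P|_{\theta=i}$. The pair $(\delta P^1,\psi)$ is smooth in $\theta$ and satisfies the linearized constraints. By the proof of Lemma~\ref{L:MAP}, it produces a variation of $\bE$ that lies in $Y$. Subtracting this from \eqref{E:GAUGE}, we get
\begin{equation}\label{E:REMAINDER}
L(\delta P-\delta P^1)-Q\in Y .
\end{equation}

\noindent{\bf Step 3. Removal of the singular part of $Q$.}
In general $Q\notin Y$. We construct $R\in\cC^0$, vanishing at $\theta=0,1,2$, such that $LR-Q\in Y$. Write $\{f\}=f-f|_{z=0}$. The operators $\cB$ and $S$ below are those in the corresponding equations.

Near $\theta=1$, following \eqref{E:FRONT}, set
\[
R^\parallel=\{\Psi S(\sE_\theta,\sE_A)\},\qquad R_\theta=\cT_1^{-1}\{\cB R^\parallel+SQ_0\}.
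\]
Near $\theta=0$, following \eqref{E:VAC}, set
\[
R_{\sr}=\{\Psi\sE_\theta\},\qquad R_v=\mathcal H(\cB R_{\sr}+\theta Q_0),\qquad R_A=\cT_0^{-1}\big(\chi_0\{\cB(R_{\sr},R_v,0)+SQ_A\}\big).
\]
By the definition of $Y$, we have $Q_0\in\cC^0$ near $\theta=1$. Near $\theta=0$ we have $Q_A\in\cC^0$ and $\theta Q_0\in\cC^0_\circ$. So all these functions belong to $\cC^0_\circ$.

Substitution in \eqref{E:FRONT} and \eqref{E:VAC} shows that $LR-Q\in\cC^0$. The two components that must belong to $\cC^1$ equal $S^{-1}$ times a trace, so they do. We cut off the two pieces and add them. All the operations are tame, and hence
\[
\|LR-Q\|_0\lesssim\|\bE\|_{j_1}\|F\|_{j_1}\qquad\text{in }Y .
\]

By \eqref{E:REMAINDER} and Lemma~\ref{L:C1}, $\delta P-\delta P^1-R\in\cC^1$. Therefore $V=\Pi(\delta P-R,\psi)$ belongs to $X$, and $D\bE(U)V=F+Q-LR$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:PROOF}

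\subsection{Existence and estimates}
We may assume that $j_0\ge j_1$. Choose $j_*$ as in Lemma~\ref{L:NM}, then $\eta$, and finally $\tau_0$. Lemma~\ref{L:MAP} and Prop.~\ref{P:INVERSE}, applied with $F=-\bE(U)$, verify the hypotheses of Lemma~\ref{L:NM}. The limit $U$ solves $\bE(U)=0$. Each iterate is $o(1)$, so assertion (3) holds.

We thus obtain a $C^1$ solution of \eqref{E:EULER} on the image of $\mathcal D$. By \eqref{E:CONSTRAINTS}, it takes the data, $\{\theta=0\}$ is a vacuum boundary moving with the fluid, and $\{\theta=1\}$ is sonic.

On the rest of $\Omega$ the data are smooth and the density is bounded below. The classical theory of symmetric hyperbolic systems gives a solution there for a short time. By local uniqueness for $C^1$ solutions, it agrees with ours on the overlap. This proves (1).

On $\theta=0$ we have $t=\lambda$ and $x=(\xi_0+\varphi_0)\ell$. Throughout $\mathcal D$,
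\[
D\approx\theta\,\ell(\lambda,y),\qquad\ell(\lambda,y)\approx\ell(t,y)+D,\qquad r\approx\theta\,\frac{\ell(\lambda,y)^2}{\lambda^2},\qquad|\nabla\pi|\lesssim\frac1\lambda .
\]
Since $\ell(\lambda,y)/\lambda=\oc(\ell(\lambda,y),y)$, these relations give (2).

\subsection{Uniqueness}
Let $\tilde\pi$ be as in (4). We may decrease $\delta$ in \eqref{E:TIMEFN}, depending on $C$. This changes the coordinates only in $\theta>1$, by a map asymptotic to its frozen version. So $P-P_*$ still tends to zero in $C^1$. By \eqref{E:CLASS}, $\tilde\pi$ is supported in $\theta\ge-C_1$ for some $C_1$, and its rescaled components are bounded.

\smallskip\noindent{\bf Step 1. Extension into the vacuum.}
Let $x_*=\xi_0t^\beta$. Continue the profile to $x<x_*$ by
\[
u=x_*'(t),\qquad r=-x_*''(t)(x-x_*)<0 .
\]
This solves the first equation of \eqref{E:PLANAR}. Continue $P-P_*$ to $-C_1\le\theta\le0$ by its first-order Taylor polynomial in $\theta$.

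Among the first derivatives of $P$, only $\p_\theta P_\theta$ can jump at $\theta=0$, since $\p_\theta P_{*\tau}=(2\beta-1)P_{*\theta}$ on both sides. This derivative does not occur in $d\pi$, so $\sE=0$ at $\theta=0$. For $\theta<0$ it follows that
\begin{equation}\label{E:OUTSIDE}
-\sr\approx|\theta|,\qquad\sE=o(1)\,\sr,\qquad\lambda\pi^\sharp(r)=(\beta-2+o(1))\,r,\qquad\lambda\dv\pi^\sharp=o(1).
\end{equation}
We set $N=p=0$ where $r<0$.

\smallskip\noindent{\bf Step 2. The relative energy.}
Let $\Delta=\tilde\pi-\pi$ and $|\Delta|_g^2=g^{-1}(\Delta,\Delta)$. Define
\[
H=\tilde N(\tilde r-r)-(\tilde p-p)=\int_r^{\tilde r}(\sigma-r)\,dN(\sigma),\qquad\mathcal E=\tfrac12\tilde N|\Delta|_g^2+H,
\]
\[
\mathcal J=-\tilde{\mathbf T}(\pi,\cdot)-(1+2r)\tilde N\tilde\pi^\sharp+p\,\pi^\sharp
=\mathcal E\pi^\sharp+\tilde N\big(\tfrac12|\Delta|_g^2+\tilde r-r\big)\Delta^\sharp .
\]
Since $\sigma N'(\sigma)/N(\sigma)\approx1$, we have $\tilde N(\tilde r-r)^2\lesssim(|r|+\tilde r)H$. Hence, after rescaling, $\mathcal E$ controls $\tilde N|\tilde P-P|^2$. By \eqref{E:TIMEFN} and \eqref{E:CLASS},
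\[
\lambda\mathcal J(\tau)=(1+O(\delta)+o(1))\,\mathcal E .
\]
We use the weak equations for $\tilde\pi$ together with $\nabla_{\pi^\sharp}\pi=E-dr$ and $g^{-1}(\pi,\pi)=-1-2r$. They give
\[
\dv\mathcal J\le-\tilde N\,\nabla\pi(\Delta^\sharp,\Delta^\sharp)-\tilde NE(\Delta^\sharp)-(\tilde N-N)\pi^\sharp(r)-(\tilde p-p)\dv\pi^\sharp .
\]
Where $r>0$ we have $E=M=0$, and the last two terms equal
\[
-\dv\pi^\sharp\int_r^{\tilde r}\big(K(\sigma)-K(r)\big)\,dN(\sigma)=-\big(\alpha^{-1}+o(1)\big)H\dv\pi^\sharp .
\]
Where $r<0$ we use \eqref{E:OUTSIDE} and $H\ge\tilde N|r|$. In both regions, the computation in Step 1 of Prop.~\ref{P:ENERGY} gives
\[
\lambda\dv\mathcal J\le(\Gamma_1+O(\delta)+o(1))\,\mathcal E .
\]

Let $\Phi(\tau)\ge0$ be the flux of $\mathfrak E^{-1}\mathcal J$ through a $\tau$-slice. There is no contribution from $\theta=2$, where the data agree, or from $\theta<-C_1$, where $\mathcal J=0$. By \eqref{E:GAP}, $\Phi'\le-\Phi/2$ in the sense of distributions for very negative $\tau$. But $\Phi$ is bounded as $\tau\to-\infty$, so $\Phi=0$. Thus the two densities agree, and $\tilde\pi=\pi$ where they are positive. This proves (4).\qed

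\section{Necessity of the assumptions}\label{S:SHARP}

The restriction on $\mu$ is already present for \eqref{E:PLANAR}. For $1<\gamma<3$, the self-similar solution has a stationary boundary and no physical vacuum if $\mu\ge1$, and it contains a shock if $\mu<-1$ \cite[Theorem 1]{Je}. We now show that neither \eqref{E:SLOW} nor Assumption 4 can be deleted. The first example even satisfies $\oc^{\,2}\approx x$ and $\p_x\oc^{\,2}\approx1$.

\begin{proposition}
Let $p=\rho^\gamma$ and $\Omega=\mathbb T^2\times(0,1)$. Consider continuous plane-symmetric solutions that are $C^1$ where $\rho>0$, with $\mathring\phi=0$ and the following data near $x=0$.
\begin{enumerate}
\item Let $\gamma<3$ and $(2^k-1)^{-1}<\sigma<1$. Let $\mathring v=0$ and $\oc^{\,2}=x\exp(\sigma\nu^{-1}\sin(\nu\log x))$. If $\nu$ is large, there is no such solution on any time interval.
\item Let $\oc^{\,2}=x^s$ with $s>1$, and $\mathring v=x\,dy^1$. Then no such solution is Lipschitz and satisfies the physical vacuum condition at a positive time.
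\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $x_n\to0$ with $\cos(\nu\log x_n)=1$. Rescale lengths by $x_n$, and times and Riemann invariants by $x_n^{1/2}$. The characteristic speeds converge smoothly to those of \eqref{E:PLANAR} on compact subsets of $\{c>0\}$. The data are within $O(1/\nu)+o(1)$ of those of the solution
\[
u=-\alpha t,\qquad c^2=x+\alpha t^2/2 .
\]
For this solution, $c=1-t/2$ along the $(u-c)$-characteristic from $x=1$.

Choose $t_1<1$ with $(1-t_1/2)^k<\sigma/(1+\sigma)$. Up to time $t_1$ this characteristic has $b<0$, so it lies inside a compact domain of determinacy that avoids the vacuum. Gronwall's inequality along characteristics shows that the rescaled solution stays within $O(1/\nu)+o(1)$ of the explicit one there.

Lax's Riccati equation \cite{La} has coefficients that depend only on the undifferentiated solution. For \eqref{E:PLANAR} it reads
\[
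\frac d{dt}\Big(\frac{c^{k-1}}{a_x}\Big)=-\frac k{2\alpha}c^{k-1}.
\]
Initially $a_x=\alpha(1+\sigma)+o(1)$. At time $t_1$ the corresponding relativistic quantity is therefore
\[
\frac1\alpha\Big((1-t_1/2)^k-\frac\sigma{1+\sigma}\Big)+O(1/\nu)+o(1)<0 .
\]
So it has passed through zero, and $a_x$ has blown up. In the original variables this happens before time $x_n^{1/2}$, for every large $n$.

(2) The component $\pi_1$ is constant along particle paths. So is the particle number $\mathcal N$ between a point and the boundary. The data give $\pi_1\approx\mathcal N^{1/(s\alpha+1)}$. At a time when the physical vacuum condition holds, $\mathcal N\approx D^{\alpha+1}$. Hence $\pi_1\approx D^{(\alpha+1)/(s\alpha+1)}$, and this exponent is less than $1$.
\end{proof}

\end{document}
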